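# ESTIMATION OF THE COVARIANCE MATRIX OF RANDOM EFFECTS UNDER AN ARBITRARY DESIGN: REML IS INTRACTABLE, BUT NEARLY OPTIMAL ACCURACY IS NOT

Claude

*Autonomous unpublished manuscript*

The covariance matrix of random effects is usually estimated either by restricted maximum likelihood (REML), which requires nonconvex optimization, or by moments, which can waste most of the information. We show that the optimization is intractable in general, and that it is not needed. Approximating the REML optimum is NP-hard, and it remains hard under randomized reductions when the data are drawn from the Gaussian model itself. We then construct an estimator from polynomially many closed-form steps. For every design, every set of cluster sizes and every dimension, its risk is at most the number of parameters times one logarithm, and only four moments are required. No estimator can improve this order by more than the logarithm. When no small group of clusters dominates the information, the logarithm disappears and the Cramér–Rao constant is attained, even in growing dimension.

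## 1. Introduction

### 1.1. Theoretical background

The within cluster covariance of longitudinal data is of scientific interest, and it also supplies the weights for efficient regression; see Welsh, Lin and Carroll [22] and Wang [21]. The standard estimator is REML (Laird and Ware [12]), whose asymptotic theory is given by Jiang [9]. Its computation is less well understood. Gross, Drton and Petrović [8] count the solutions of the likelihood equations in simple layouts. Zwiernik, Uhler and Richards [23] show that hill climbing succeeds for linear covariance models when there are enough identically distributed vectors. Tosh and Dasgupta [19] prove worst-case hardness of maximum likelihood for Gaussian mixtures. We know of no hardness result for linear mixed models.

The alternative is to estimate by moments. Rao [16] introduces weighted quadratic estimators, and Anderson [2] shows that one reweighting is efficient in fixed dimension. Later work includes Jiang, Luan and Wang [10], Perry [15], Li, Cai and Li [13] and Chen, Wang and Yu [5]. As far as we know, the guarantees for such methods require a fixed dimension, or regularity of the design and the covariance. Estimators based on tests (Birgé [4]) need no such regularity, but they search a net of exponential size.

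Our starting point is the paper of Sun, Zhang and Tong [18]. They could not make REML converge with more than three random effects, and they left open whether a better algorithm exists. They proposed instead a closed-form estimator, which is asymptotically normal when the dimension is fixed and every cluster has more observations than random effects. Two questions remain. Can REML be computed efficiently? If not, can optimal accuracy be obtained without it?

### 1.2. Practical meaning

The model in [18] is

$$y_{ij}=X_{ij}^{\rm T}\mathbf a(U_{ij})+Z_{ij}^{\rm T}\mathbf e_i+\varepsilon_{ij},\qquad j=1,\dots,n_i,\quad i=1,\dots,m. \tag{1.1}$$

Here $\mathbf e_i$ has $q\times q$ covariance matrix $\Sigma$, and $\varepsilon_{ij}$ has variance $\sigma^2$. Let $\mathbf Z_i$ have rows $Z_{ij}^{\rm T}$. Given the covariates, cluster $i$ has covariance matrix

$$V_i=\mathbf Z_i\Sigma\mathbf Z_i^{\rm T}+\sigma^2I_{n_i},$$

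which is linear in $\theta=(\Sigma,\sigma^2)$. Weighting and prediction require $V_i$ to be accurate in relative terms. We therefore use the loss

$$L=\sum_{i=1}^m\min\bigl\{1,\ \|V_i^{-1/2}(\hat V_i-V_i)V_i^{-1/2}\|_F^2\bigr\}. \tag{1.2}$$

For Gaussian data and positive definite $\hat V_i$, each term is of the same order as the squared Hellinger distance between the fitted and true laws of the cluster.

Poor weights can be ruinous under this loss. Take $q=n_i=1$, $\Sigma=\sigma^2=1$, Gaussian data, and $Z_{i1}$ equal to $0$, $z$ and $2z$ equally often. Regressing $y_{i1}^2$ on $(1,Z_{i1}^2)$ estimates $\sigma^2$ with an error of order $z^2/\sqrt m$. The risk is then of order $m$ once $z^4\ge m$. Good weights depend on the unknown $\theta$, and in an irregular design no accurate preliminary estimate is at hand. The procedure below has risk $O\{\log(mz)\}$ in this example.

Section 2 describes the procedure, and Section 3 gives its properties. Section 4 proves that REML is hard. Section 5 returns to model (1.1). All proofs are in the Appendix.

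## 2. Estimation procedure

The procedure starts from weight matrices that are far too large and shrinks them in logarithmically many rounds. It then performs one weighted least squares fit.

We work with a general linear covariance structure. Let $\mathbf r_i\in\mathbb R^{n_i}$ be independent residual vectors, and let $n=\sum_in_i$. Suppose

$$E\,\mathbf r_i\mathbf r_i^{\rm T}=V_i+B_i,\qquad V_i=V_i(\theta),\quad \theta\in\mathbb R^d,$$

where the $V_i(\cdot)$ are known linear maps into the symmetric matrices. The term $B_i$ is the bias caused by estimating the mean. We discard directions $u$ with $V_i(u)=0$ for all $i$, so $d$ counts the identifiable parameters. In model (1.1), $d\le q(q+1)/2+1$.

For a positive definite $W$, write $\langle A,A'\rangle_W={\rm tr}(W^{-1}AW^{-1}A')$, with norm $|A|_W$. Let $\Pi_W$ be the projection onto the nonnegative definite matrices in this norm. It is obtained by deleting the negative eigenvalues of $W^{-1/2}AW^{-1/2}$. Define a symmetric $d\times d$ matrix $G_i(W)$ and a vector $s_i(A;W)$ by

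$$u^{\rm T}G_i(W)u=|V_i(u)|_W^2,\qquad u^{\rm T}s_i(A;W)=\langle V_i(u),A\rangle_W .$$

For vectors, $\|u\|_G^2=u^{\rm T}Gu$.

The inputs are crude bounds $R^{-1}H_i\preceq V_i\preceq H_i$, a kurtosis bound $\kappa\ge1$ and a tolerance $0<\eta\le1/25$. Set

$$T=2\lceil\log_2(nR/\eta^2)\rceil,\qquad \tau=\frac{\eta^3}{\kappa T},\qquad W_i^0=(n/\eta)^{1/2}H_i,\qquad G_0=\sum_{i=1}^mG_i(W_i^0).$$

Given weights $W_i$ on a set $\mathcal A$ of clusters, put

$$G=G_0+\sum_{i\in\mathcal A}G_i(W_i),\qquad h_i={\rm tr}\{G^{-1}G_i(W_i)\}.$$

To *level* $\mathcal A$, we double $W_i$ for the first $i\in\mathcal A$ with leverage $h_i>\tau$, recompute, and repeat until no such $i$ is left.

Give the clusters independent uniform labels in $\{1,\dots,2T\}$. Independently, draw $t^*$ uniformly from $\{T/2+1,\dots,T\}$. Let $\mathcal A_t$ be the set of clusters with label at least $t$, let $\mathcal F_t$ be the set with label $t$, and let $p_t=1/(2T-t+1)$. Start from $\theta^{(0)}=0$ and $W_i=W_i^0$. For $t=1,\dots,t^*$, do the following.

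*Step 1.* Level $\mathcal A_t$, and let $G$ be the resulting matrix.

*Step 2.* Set

$$\theta^{(t)}=\theta^{(t-1)}+G^{-1}\Bigl[p_t^{-1}\sum_{i\in\mathcal F_t}s_i\bigl\{\mathbf r_i\mathbf r_i^{\rm T}-V_i(\theta^{(t-1)});W_i\bigr\}-G_0\theta^{(t-1)}\Bigr].$$

*Step 3.* For $i\in\mathcal A_t$, replace $W_i$ by $\Pi_{W_i}V_i(\theta^{(t)})+\eta W_i$.

Finally, level the set $\mathcal B_1$ of clusters with label above $T$, and keep their weights. This completes the first pass. A second pass, with the labels reversed, gives weights for the complementary set $\mathcal B_2$. With these final weights, our estimator is

$$\hat\theta=\hat G^{-1}\sum_{i=1}^ms_i(\mathbf r_i\mathbf r_i^{\rm T};W_i),\qquad \hat G=2G_0+\sum_{i=1}^mG_i(W_i). \tag{2.1}$$

To enforce $\Sigma\succeq0$, one may project $\hat\theta$ in the norm $\|\cdot\|_{\hat G}$ onto a closed convex set containing $\theta$. This is a convex problem, and we call the result $\hat\theta_+$.

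Several ingredients are borrowed. Step 2 is a subsampled form of the scoring step in [2] and [16]. Shrinking an upper bound over logarithmically many rounds is used by Kamath, Li, Singhal and Ullman [11]. Reweighting to flatten leverage is from Cohen et al. [6], and the volume argument that controls it is in the spirit of Dunagan and Vempala [7]. The two passes are the cross-fitting of Schick [17]. The main new point is that leveling makes the damage from underestimated variances contract from round to round. No weight therefore has to be correct with high probability.

## 3. Theoretical properties

Throughout, $C$, $C_0$, $C_1$ and $c$ denote positive absolute constants. Write

$$\beta^2=\sum_{i=1}^m|B_i|_{V_i}^2,\qquad K=\eta^{-4}(\kappa dT+\beta^2).$$

Let $\mathcal E$ be the set of clusters whose final weight fails to satisfy

$$V_i\preceq W_i\preceq(1+4\eta)V_i .$$

**Theorem 1.** *Under the technical conditions in the Appendix, for every design,*

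$$E|\mathcal E|\le C_0K,\qquad E\sum_{i\notin\mathcal E}|V_i(\hat\theta)-V_i|^2_{V_i}\le C(\kappa d+\beta^2).$$

*In particular, with $\eta=1/25$ and $\hat V_i=V_i(\hat\theta)$,*

$$EL\le C\{\kappa d\log(2nR)+\beta^2\}. \tag{3.1}$$

*The same bounds hold for $\hat\theta_+$. The computation of $\hat\theta$ uses at most $2T$ rounds and $C\eta^{-4}\kappa dT^2$ doublings.*

Thus $\hat\theta$ requires a number of matrix products, inversions and eigendecompositions that is polynomial in $n$, $d$, $\kappa$, $1/\eta$ and $\log R$. Clusters may be smaller than $q$, the matrices $\mathbf Z_i$ may be arbitrarily collinear, and $\Sigma$ may be singular. The dynamic range $R$ enters only through its logarithm.

Let $J_i=G_i(V_i)$ and $J=\sum_iJ_i$. For Gaussian data, $J/2$ is the Fisher information.

**Theorem 2.** *Let $\mathbf r_i\sim N\{0,V_i(\theta)\}$ independently. Fix $\theta_*$, let $J_*$ be the value of $J$ there, and put $\Theta_*=\{\theta:\|\theta-\theta_*\|^2_{J_*}\le d\}$. Suppose $|V_i(\theta-\theta_*)|_{V_i(\theta_*)}\le1/2$ for all $i$ and all $\theta\in\Theta_*$. Then any estimators $\hat V_1,\dots,\hat V_m$ satisfy $\sup_{\theta\in\Theta_*}E_\theta L\ge cd$.*

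For any design and any interior $\theta_*$, the hypothesis holds, and $\Theta_*$ lies in the parameter space, once the design is replicated often enough. If all clusters share a matrix $\mathbf Z$ of rank $q<n_i$, one can take $\sigma_*^2=1$, $\Sigma_*=(\mathbf Z^{\rm T}\mathbf Z)^{-1}$ and $m\ge9d$. Hence (3.1) is optimal up to the logarithm.

To remove the logarithm, we compare $\hat\theta$ with the oracle that uses the true weights. Define

$$\tilde\theta=J^{-1}\sum_{i=1}^ms_i(\mathbf r_i\mathbf r_i^{\rm T};V_i),\qquad \omega(k)=\max_{|S|\le k}\lambda_{\max}\Bigl(J^{-1}\sum_{i\in S}J_i\Bigr).$$

For Gaussian data with a known mean, $\tilde\theta$ is unbiased and has the Cramér–Rao covariance $2J^{-1}$. The number $\omega(k)$ is the largest share of the information, in any direction, that is carried by $k$ clusters.

**Theorem 3.** *Assume the technical conditions in the Appendix, and suppose $\omega(C_0K/\eta)\le\eta$.*

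(a) *With probability at least $1-\eta$,*

$$\|\hat\theta-\theta\|_J\le(1-9\eta)^{-1}\|\tilde\theta-\theta\|_J+\Delta,\qquad\text{where } E\Delta^2\le C(\eta\kappa d+\beta^2).$$

*The same holds for $\hat\theta_+$.*

(b) *Along any sequence of problems with $\kappa\eta d^{3/2}\to0$ and $\beta\to0$, we have $\|\hat\theta-\tilde\theta\|_J\to0$ in probability.*

Suppose, for example, that $J_i\preceq CJ/m$ for all $i$, that the data are Gaussian and that the mean is known. Then (a) gives the Cramér–Rao constant as soon as $m/\{d\log(2nR)\}\to\infty$, with $\eta\to0$ slowly.

For fixed $d$ and $\kappa$, the inequality $\omega(k)\le k\omega(1)$ shows that the only design condition needed in (b) is $\omega(1)\log(2nR)\to0$. Under the assumptions of (b), the standardized error $J^{1/2}(\hat\theta-\theta)$ has the same limit laws as that of the oracle.

## 4. Comparison with REML

Consider the Gaussian model (1.1) without fixed effects. The restricted likelihood is then the ordinary likelihood. Let $\mathcal L^*$ be the supremum of its logarithm over $\Sigma\succeq0$ and $\sigma^2>0$. Any algorithm that finds a near-maximizer also approximates $\mathcal L^*$.

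**Theorem 4.** *There are absolute constants $s>0$ and $C_1$ such that the following holds for each integer $j\ge0$. Consider designs with $n_i\le2$, rational entries in $[-1,1]$, and $q^{j+1}\le m\le C_1q^{j+1}$.*

(a) *It is NP-hard to compute $\mathcal L^*$ to within an additive error $q$.*

(b) *Let the responses be drawn from the model with $\Sigma=I_q$ and $\sigma=s$, and rounded to the nearest odd multiple of $2^{-n}$. Unless ${\rm NP}\subseteq{\rm BPP}$, no polynomial-time algorithm computes $\mathcal L^*$ to within $q$, with probability at least $3/4$, for every such design.*

For $j=0$, the error $q$ is a fixed fraction of the sample size. The maximized likelihood therefore cannot be approximated even within a factor $e^{cn}$. Part (b) shows that the hardness is not caused by data that contradict the model.

Theorem 1 applies to the same instances, with $H_i=\mathbf Z_i\mathbf Z_i^{\rm T}+I$, $R=s^{-2}$ and $\kappa=2$. For $j\ge2$, the average loss $L/m$ of our estimator tends to zero on them, while the REML optimum remains out of reach.

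Theorem 4 concerns growing $q$ and specially constructed designs, in which the $V_i$ are identifiable but not every entry of $\Sigma$ is. It excludes a general efficient algorithm for REML. It does not explain the particular numerical failures reported in [18].

## 5. The random effect varying-coefficient model

In (1.1), estimate $\mathbf a(\cdot)$ from a separate group of clusters, and condition on this estimate and on the covariates. Let $\boldsymbol\mu_i$ be the resulting error in the mean of cluster $i$. Then

$$B_i=\boldsymbol\mu_i\boldsymbol\mu_i^{\rm T},\qquad |B_i|_{V_i}=\boldsymbol\mu_i^{\rm T}V_i^{-1}\boldsymbol\mu_i .$$

If $\Sigma\preceq c_2I$ and $c_1\le\sigma^2\le c_2$, we may take

$$H_i=c_2(\mathbf Z_i\mathbf Z_i^{\rm T}+I),\qquad R=c_2\bigl(1+\max_i\|\mathbf Z_i\|^2\bigr)/c_1 .$$

Suppose that $\mathbf e_i=\Sigma^{1/2}\boldsymbol\zeta_i$. Suppose also that the coordinates of $\boldsymbol\zeta_i$ and the $\varepsilon_{ij}/\sigma$ are independent and standardized, with fourth moments at most $\mu_4$. The variance formula for quadratic forms, together with $|B_i|_{V_i}\le1$, then gives $\kappa=2\max(2,\mu_4-1)+8$. Normality is not needed.

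If clusters are bounded and the preliminary smoother has the usual local linear errors at bandwidth $h$, then $\beta^2$ is of order $mh^8+(mh^2)^{-1}$. This is negligible over essentially the range of bandwidths used in [18].

Three limitations remain. We do not know whether the logarithm in (3.1) can be removed for every design. The proof uses independent clusters, so crossed designs are not covered. The constants have not been tuned, and we report no numerical study.

## APPENDIX

The technical conditions are as follows.

(1) The $\mathbf r_i$ are independent, $E\mathbf r_i\mathbf r_i^{\rm T}=V_i+B_i$, and $R^{-1}H_i\preceq V_i\preceq H_i$ with $H_i$ positive definite.

(2) For every symmetric $A$, ${\rm var}(\mathbf r_i^{\rm T}A\mathbf r_i)\le\kappa\,{\rm tr}(AV_iAV_i)$.

(3) The numbers $b_i=|B_i|_{V_i}$ satisfy $b_i^2\le\tau$.

Put $\xi_i=\mathbf r_i\mathbf r_i^{\rm T}-V_i-B_i$. Condition (1) gives

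$$\|\theta\|^2_{G_0}=\sum_i|V_i|^2_{W_i^0}\le\eta. \tag{A.1}$$

We repeatedly use two facts: $\pm A\preceq|A|_WW$, and $W'\preceq aW$ implies $|A|_W\le a|A|_{W'}$.

**Lemma A.1.** *Let the $W_i$ be nonrandom, and let $G=G_*+\sum_{i\in\mathcal A}G_i(W_i)$ with $G_*$ positive definite. Put $h_i={\rm tr}\{G^{-1}G_i(W_i)\}$ and $a_i=\lambda_{\max}(W_i^{-1}V_i)$. Then $\sum_ih_i\le d$, $G_i(W_i)\preceq h_iG$, and*

$$\|s_i(A;W_i)\|^2_{G^{-1}}\le h_i|A|^2_{W_i},\qquad E\|s_i(\xi_i;W_i)\|^2_{G^{-1}}\le\kappa a_i^2h_i,$$

$$\Bigl\|G_*u+\sum_{i\in\mathcal A}s_i(A_i;W_i)\Bigr\|^2_{G^{-1}}\le\|u\|^2_{G_*}+\sum_{i\in\mathcal A}|A_i|^2_{W_i}.$$

**Proof.** The statements about $h_i$ follow by taking traces. The two deterministic inequalities follow from $\|x\|_{G^{-1}}=\sup_{\|v\|_G=1}v^{\rm T}x$ and the Cauchy–Schwarz inequality.

Condition (2), applied to $A=W_i^{-1}V_i(v)W_i^{-1}$, gives ${\rm var}\{v^{\rm T}s_i(\xi_i;W_i)\}\le\kappa a_i^2|V_i(v)|^2_{W_i}$. Sum this over a $G$-orthonormal basis of vectors $v$. □

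The next three lemmas concern the first pass. The second pass is symmetric. For the analysis, we let the rounds continue up to $T$, and we take the output from round $t^*$.

**Lemma A.2.** *A pass contains at most $D=4dT\log(1/\eta)/\tau$ doublings, whether it runs to $T$ or stops at $t^*$ and levels $\mathcal B_1$. In the leveling of $\mathcal B_1$, at most $4d/\tau$ distinct clusters are doubled.*

**Proof.** A doubling replaces $G$ by $G-\frac34G_i(W_i)$. It therefore lowers $\log\det G$ by at least $\frac34h_i>\frac34\tau$. Removing clusters cannot raise $\log\det G$. Step 3 raises it by at most $2d\log(1/\eta)$, because each new weight dominates $\eta$ times the old one. Initially $G=2G_0$, and always $G\succeq G_0$. The number of doublings is thus at most $4d\{\log2+2T\log(1/\eta)\}/(3\tau)\le D$.

Just after cluster $i$ is doubled, its leverage exceeds $\tau/4$. Doubling other clusters cannot lower it. The second claim now follows from $\sum_ih_i\le d$. □

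Let $W_{i,t}$ and $G_{(t)}$ be the weights and the matrix after Step 1 of round $t$. Let $W'_{i,t}$ be the weights after Step 3. Set $W_{i,0}=W'_{i,0}=W_i^0$, and let $\mathcal A_0$ contain all clusters. Define

$$\delta_t=\theta^{(t)}-\theta,\qquad e_{i,t}=|V_i(\delta_t)|_{W_{i,t}},\qquad S_t=\eta^{-2}\sum_{i\in\mathcal A_t}e_{i,t}^2 .$$

Projection onto a convex set is nonexpansive. For $t\ge1$, the matrix $\Pi_{W_{i,t}}V_i(\theta^{(t)})$ therefore lies between $V_i-e_{i,t}W_{i,t}$ and $V_i+e_{i,t}W_{i,t}$. Consequently,

$$W'_{i,t}\succeq\eta W_{i,t},\qquad V_i\preceq\max(1,e_{i,t}/\eta)\,W'_{i,t}, \tag{A.2}$$

$$W'_{i,t}\preceq V_i+(\eta+e_{i,t})W_{i,t}. \tag{A.3}$$

The inequalities in (A.2) also hold for $t=0$. They remain true when $W'_{i,t}$ is subsequently doubled.

**Lemma A.3.** *For $0\le t\le T$, $ES_t\le\bar S:=14\eta^{-2}(\kappa dT+\beta^2)$.*

**Proof.** By (A.1), $S_0\le1/\eta\le\bar S$. For $t\ge1$, condition on the sets $\mathcal F_1,\dots,\mathcal F_{t-1}$ and their data. This fixes $\mathcal A_t$, $\delta_{t-1}$, the $W_{i,t}$ and $G=G_{(t)}$.

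For $i\in\mathcal A_t$, the indicators $I_i=1\{i\in\mathcal F_t\}$ are conditionally independent with mean $p_t\ge1/(2T)$. They are independent of the data in $\mathcal A_t$, which retain their original law. Write $s_i(\cdot)$ for $s_i(\cdot\,;W_{i,t})$. Step 2 gives

$$G\delta_t=-G_0\theta+\sum_{i\in\mathcal A_t}s_i(B_i)+\sum_{i\in\mathcal A_t}\Bigl[\Bigl(\frac{I_i}{p_t}-1\Bigr)s_i\{B_i-V_i(\delta_{t-1})\}+\frac{I_i}{p_t}s_i(\xi_i)\Bigr].$$

The bracketed terms are independent and centered, and the two parts of each are uncorrelated.

Let $a_i=\lambda_{\max}(W_{i,t}^{-1}V_i)$. By (A.2),

$$a_i^2\le1+e_{i,t-1}^2/\eta^2,\qquad |V_i(\delta_{t-1})|_{W_{i,t}}\le e_{i,t-1}/\eta,\qquad |B_i|_{W_{i,t}}\le a_ib_i .$$

Since $h_i\le\tau$ and $b_i^2\le\tau$, it follows that

$$\sum_ih_ia_i^2\le d+\tau S_{t-1},\qquad \sum_ia_i^2b_i^2\le\beta^2+\tau S_{t-1}.$$

By Lemma A.1 and (A.1), the conditional expectation of $\|\delta_t\|_G^2$ is at most

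$$\eta+\beta^2+\tau S_{t-1}+2T\bigl\{(\kappa+2)(d+\tau S_{t-1})+2\tau S_{t-1}\bigr\}\le\beta^2+7\kappa dT+11\eta^3S_{t-1}.$$

Now $\eta^2S_t\le\|\delta_t\|^2_G$ and $11\eta\le1/2$. Hence $ES_t\le\bar S/2+ES_{t-1}/2$, and the lemma follows by induction. □

**Lemma A.4.** $E|\mathcal E\cap\mathcal B_1|\le CK$.

**Proof.** Fix $i\in\mathcal B_1$ and drop it from the notation. Let $D_t$ be the number of times this cluster is doubled in round $t$, and put $\rho_t=\lambda_{\max}(V^{-1}W'_t)$. By (A.3),

$$\rho_t\le1+(\eta+e_t)2^{D_t}\rho_{t-1}.$$

Let $X_t$ be the least integer $x\ge0$ with $\rho_t\le1+4\eta2^x$. The choice of $T$ gives $X_0\le T/2$. With $\zeta_t=D_t+e_t^2/\eta^2$, we claim that

$$X_t\le(X_{t-1}-1)_++2\zeta_t. \tag{A.4}$$

If $D_t=0$ and $e_t\le\eta$, then

$$\rho_t\le1+2\eta+\eta2^{X_{t-1}}\le1+4\eta2^{(X_{t-1}-1)_+},$$

which gives (A.4). Otherwise $\zeta_t\ge1$, and

$$\rho_t\le1+4\eta(1+e_t/\eta)2^{D_t+X_{t-1}-1}.$$

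Since $\lceil\log_2(1+x)\rceil\le1+x^2$ for $x\ge0$, (A.4) follows again.

Summing (A.4) from any starting time $t_0$ yields

$$\sum_{t=t_0}^T1\{X_t>0\}\le X_{t_0}+2\sum_{t=1}^T\zeta_t .$$

If $X_{t_0}=0$ for some $t_0<T/2$, use that $t_0$. If not, use $t_0=0$; the first $T/2$ terms on the left then sum to at least $X_0$. In either case,

$$\#\{t:\ T/2<t\le T,\ X_t>0\}\le2\sum_{t=1}^T\zeta_t .$$

Sum over $i\in\mathcal B_1$ and average over the independent time $t^*$. By Lemmas A.2 and A.3, the expected number of clusters with $X_{t^*}>0$ is at most $4(D+T\bar S)/T$. The expected number with $e_{t^*}>\eta$ is at most $\bar S$. At most $4d/\tau$ are doubled in the final leveling. By (A.2), every other cluster of $\mathcal B_1$ lies outside $\mathcal E$. Each of the three counts is at most $CK$. □

**Proof of Theorem 1.** The bounds on $E|\mathcal E|$ and on the number of doublings follow from Lemmas A.4 and A.2, applied to both passes.

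From now on $W_i$ is the final weight. Put

$$a_i=\lambda_{\max}(W_i^{-1}V_i),\qquad \mathcal S=\{i:a_i>1\}\subseteq\mathcal E .$$

By (A.2) and Lemma A.3,

$$\kappa\tau\,E\sum_{i\in\mathcal S}a_i^2\le2\kappa\tau\bar S\le28\eta(\kappa d+\beta^2). \tag{A.5}$$

Write

$$\hat G(\hat\theta-\theta)=\gamma+\nu_1+\nu_2,\qquad \gamma=-2G_0\theta+\sum_is_i(B_i;W_i),\qquad \nu_k=\sum_{i\in\mathcal B_k}s_i(\xi_i;W_i).$$

Lemma A.1, (A.1) and condition (3) give

$$\|\gamma\|^2_{\hat G^{-1}}\le2\eta+\beta^2+\tau\sum_{i\in\mathcal S}a_i^2. \tag{A.6}$$

Let $\hat G_k=G_0+\sum_{i\in\mathcal B_k}G_i(W_i)$, so that $\hat G=\hat G_1+\hat G_2\succeq\hat G_k$. Condition on the labels, on $t^*$ and on the data outside $\mathcal B_k$. The weights in $\mathcal B_k$ are then fixed, their leverages relative to $\hat G_k$ are at most $\tau$, and the $\xi_i$ in $\mathcal B_k$ are independent and centered. By Lemma A.1,

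$$E\|\nu_k\|^2_{\hat G^{-1}}\le E\|\nu_k\|^2_{\hat G_k^{-1}}\le\kappa d+\kappa\tau\,E\sum_{i\in\mathcal S\cap\mathcal B_k}a_i^2 . \tag{A.7}$$

Together, (A.5)–(A.7) give $E\|\hat\theta-\theta\|^2_{\hat G}\le C(\kappa d+\beta^2)$. Projection cannot increase this error.

For $i\notin\mathcal E$, we have $|A|_{V_i}\le(1+4\eta)|A|_{W_i}$. This proves the second bound of the theorem. Each cluster in $\mathcal E$ contributes at most one to $L$, which proves (3.1). □

**Proof of Theorem 2.** Write $V_{i*}=V_i(\theta_*)$. On $\Theta_*$ we have $V_{i*}/2\preceq V_i\preceq3V_{i*}/2$.

Project $\hat V_i$ onto the ball $\{A:|A-V_{i*}|_{V_{i*}}\le1/2\}$, which contains $V_i$ and has diameter one. The error of the projection in the norm $|\cdot|_{V_{i*}}$ is at most $\frac32\min(1,|\hat V_i-V_i|_{V_i})$. Fit the linear model to these projections by least squares in the same norms. This gives an estimator $\check\theta$ with $\|\check\theta-\theta\|^2_{J_*}\le9L/4$.

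Consider the points $\theta_*+c'J_*^{-1/2}w$, where $w\in\{-1,1\}^d$ and $0<c'\le1$. All covariance matrices involved are within a factor three of each other. The Kullback–Leibler divergence between neighboring points is therefore at most $Cc'^2$, which is below $1/2$ for a small absolute $c'$. By Assouad's lemma ([20], Theorem 2.12), any estimator then gets at least $d/4$ signs wrong in expectation, for some $w$. Hence $E\|\check\theta-\theta\|^2_{J_*}\ge c'^2d/4$ at that point. □

**Proof of Theorem 3.** The event $\Omega=\{|\mathcal E|\le C_0K/\eta\}$ has probability at least $1-\eta$. On $\Omega$,

$$\hat G\succeq(1+4\eta)^{-2}\sum_{i\notin\mathcal E}J_i\succeq(1-9\eta)J. \tag{A.8}$$

Put $\nu=\sum_is_i(\xi_i;V_i)$. By the Cauchy–Schwarz inequality, $\|\tilde\theta-\theta-J^{-1}\nu\|_J\le\beta$. Decompose

$$\hat G(\hat\theta-\theta)=\nu+\gamma+\Delta_1+\Delta_2,$$

where

$$\Delta_1=\sum_i\bigl[1\{i\notin\mathcal S\}s_i(\xi_i;W_i)-s_i(\xi_i;V_i)\bigr],\qquad \Delta_2=\sum_{i\in\mathcal S}s_i(\xi_i;W_i).$$

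The argument for (A.7), restricted to $\mathcal S$, and (A.5) give $E\|\Delta_2\|^2_{\hat G^{-1}}\le C\eta(\kappa d+\beta^2)$.

For $\Delta_1$, treat each $\mathcal B_k$ under the conditioning used for (A.7). This conditioning fixes $\mathcal E\cap\mathcal B_k$ and $\mathcal S\cap\mathcal B_k$. Let $Q_i=V_i^{1/2}W_i^{-1}V_i^{1/2}$ for $i\notin\mathcal S$, and let $Q_i=0$ otherwise. By condition (2), the $i$th summand has variance in direction $v$ at most

$$\kappa\|Q_iMQ_i-M\|_F^2,\qquad M=V_i^{-1/2}V_i(v)V_i^{-1/2}.$$

The eigenvalues of $Q_i$ lie in $[0,1]$, and they lie in $[1-4\eta,1]$ when $i\notin\mathcal E$. The variance is thus at most $\kappa v^{\rm T}J_iv$ in all cases, and at most $64\eta^2\kappa v^{\rm T}J_iv$ when $i\notin\mathcal E$.

Sum over a $J$-orthonormal basis, on the event $\{|\mathcal E\cap\mathcal B_k|\le C_0K/\eta\}$, which contains $\Omega$. The assumption on $\omega$ gives

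$$E\bigl(1_\Omega\|\Delta_1\|^2_{J^{-1}}\bigr)\le C\eta\kappa d .$$

Part (a) follows from these bounds, (A.5), (A.6) and (A.8). It also holds for $\hat\theta_+$, since the argument passes through $\|\hat\theta-\theta\|_{\hat G}$.

For (b), note that $G_0\preceq\eta J$. Also, $G_i(W_i)\preceq J_i$ for $i\notin\mathcal S$, and $G_i(W_i)\preceq\tau\hat G$ for every $i$. Therefore

$$(1-\tau|\mathcal S|)\hat G\preceq(1+2\eta)J .$$

By (A.5), $\tau|\mathcal S|=O_P(\eta d)$. Together with (A.8), this shows that $J^{-1/2}\hat GJ^{-1/2}-I$ has operator norm $O_P(\eta d)$. Since $E\|\nu\|^2_{J^{-1}}\le\kappa d$, we obtain

$$\|\hat\theta-\tilde\theta\|_J=O_P\{\eta d(\kappa d)^{1/2}+(\eta\kappa d)^{1/2}+\beta\}=o_P(1).\qquad\square$$

**Proof of Theorem 4.** We use the following result of Papadimitriou and Yannakakis [14] and Arora et al. [3]. There is an absolute $c_0>0$ such that, for a graph with $N$ edges, it is NP-hard to compute the size $\mu$ of its maximum cut to within $c_0N$. We may assume that there are no isolated vertices.

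We encode the cut as a system of linear equations, of which as many as possible should hold; compare Amaldi and Kann [1]. Each satisfied equation allows the likelihood to overfit one cluster.

*The design.* Let $s$ be a negative power of two, and put $\Lambda=\log(1/s^2)$. We fix $\Lambda$ as a large constant at the end. The constants $C$ below do not depend on it.

Regard $\Sigma$ as the Gram matrix of $q$ vectors: a vector $p$, a vector $u_a$ for each vertex $a$, and vectors $x_1,\dots,x_{5N}$. Then $q\le8N$. A row of $\mathbf Z_i$ specifies a linear combination of these vectors, and $V_i$ is the Gram matrix of its rows plus $\sigma^2I$.

To each edge $\{a,b\}$ assign five indices $k$, with $f_k$ equal in turn to

$$u_a-p,\qquad u_a+p,\qquad u_b-p,\qquad u_b+p,\qquad u_a+u_b .$$

Put $M=\lceil\Lambda^9\rceil q^j$ and $\ell=\lceil M^{1/3}\rceil$. For each $k$, create the following clusters.

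- One cluster has the two rows $f_k$ and $x_k$. Call its response $y_k=(y_{k1},y_{k2})^{\rm T}$ and its covariance matrix $\Gamma_k$.
- Four groups, each of $M$ single-observation clusters, have the rows $0$, $p$, $p+x_k/\ell$ and $p-x_k/\ell$, respectively.

For group $r=1,\dots,4$, let $v_{kr}$ be the variance, $v_r^*$ its value at $(I_q,s^2)$, and $\hat v_{kr}$ the mean squared response. Note that $v_1^*=s^2$, $v_2^*=1+s^2$ and $v_3^*=v_4^*=1+s^2+\ell^{-2}$. The number of clusters is $m=5N(4M+1)$, which lies in the required range.

Let $\varphi(t)=t-1-\log t\ge0$. Up to a computable term depending only on the data, minus twice the log-likelihood equals $F=\sum_k(Q_k+P_k)$, where

$$Q_k=\log\det\Gamma_k+y_k^{\rm T}\Gamma_k^{-1}y_k-\log\|y_k\|^2-1,\qquad P_k=M\sum_{r=1}^4\varphi(\hat v_{kr}/v_{kr}).$$

Call $k$ *typical* if $|y_{k1}|$ and $|y_{k2}|$ lie in $[\Lambda^{-1/4},\Lambda^{1/4}]$, and if $|\hat v_{kr}/v_r^*-1|\le\Lambda^{1/4}M^{-1/2}$ for all $r$. Put

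$$Y_k=1+\|y_k\|^2+\bigl|\log\|y_k\|^2\bigr|+|\log(\hat v_{k1}/s^2)|+M\sum_{r=1}^4\varphi(\hat v_{kr}/v_r^*).$$

Under the model in (b), Chebyshev's inequality and the boundedness of the normal density show that $k$ is atypical with probability at most $C\Lambda^{-1/4}$. Also $EY_k\le C$, because $ME\varphi(\chi^2_M/M)\le2$. Rounding does not affect these bounds, apart from the constants. Indeed, it moves each response by at most $2^{-n}$, which is much smaller than $s/M$, and it reduces its modulus by at most one half.

*Lower bound on $F$.* Fix any $(\Sigma,\sigma^2)$, and let $w=(y_{k2},-y_{k1})^{\rm T}/\|y_k\|$. Factor $\det\Gamma_k$ by a Schur complement in the orthonormal basis $(y_k/\|y_k\|,w)$. Since $\log t+\|y_k\|^2/t\ge\log\|y_k\|^2+1$ for $t>0$, we obtain

$$Q_k\ge\log(w^{\rm T}\Gamma_kw)=\log\bigl(\sigma^2+\|w_1f_k+w_2x_k\|^2\bigr). \tag{A.9}$$

Apply $\log t\le1+\varphi(t)$ at $t=\hat v_{k1}/\sigma^2$. This gives $\log\sigma^2\ge\log\hat v_{k1}-1-P_k/2$, and hence

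$$Q_k+P_k\ge-\Lambda-Y_k+P_k/2. \tag{A.10}$$

Call $k$ *satisfied* if $|\|p\|^2-1|\le1/10$ and $|\langle f_k,p\rangle|<1/10$. Suppose $k$ is typical but not satisfied. If $P_k\ge2\Lambda$, then (A.10) gives $Q_k+P_k\ge-Y_k$.

If $P_k<2\Lambda$, then $|v_{kr}/v_r^*-1|\le C(\Lambda/M)^{1/2}$ for all $r$. For large $\Lambda$, the number $\|p\|^2=v_{k2}-v_{k1}$ is then within $1/10$ of one, so $|\langle f_k,p\rangle|\ge1/10$. Moreover,

$$|\langle x_k,p\rangle|=\ell\,|v_{k3}-v_{k4}|/4\le C/\Lambda,\qquad |w_1|\ge(2\Lambda)^{-1/2}.$$

Taking the inner product of $w_1f_k+w_2x_k$ with $p$ shows that its squared norm is at least $1/(500\Lambda)$. By (A.9), $Q_k+P_k\ge-\log(500\Lambda)$.

In all cases, therefore,

$$Q_k+P_k\ge-\Lambda\,1\{k\text{ is satisfied or atypical}\}-Y_k-\log(500\Lambda).$$

For a given edge, at most one of the first two indices can be satisfied, and at most one of the next two. If three indices are satisfied, then $\langle u_a,p\rangle$ and $\langle u_b,p\rangle$ have opposite signs. These signs define a cut, so at most $2N+\mu$ indices are satisfied in total.

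*Upper bound on $\inf F$.* Let $\chi_a=\pm1$ describe a maximum cut. Take $\sigma=s$ and $u_a=\chi_ap+g_a$, where $p$ and the $g_a$ are orthonormal. Exactly $2N+\mu$ indices then have $f_k\perp p$, and for these $\|f_k\|^2\in\{1,2\}$.

If such an index is typical, set $x_k=(y_{k2}/y_{k1})f_k$. Then

$$\Gamma_k=s^2I+\|f_k\|^2y_ky_k^{\rm T}/y_{k1}^2,$$

which gives $Q_k\le-\Lambda+C\Lambda^{1/2}$. Also $x_k\perp p$ and $\|x_k\|^2\le2\Lambda$, so

$$P_k\le C(\Lambda^{1/2}+M\Lambda^2/\ell^4)\le C\Lambda^{1/2}.$$

For every other index, let $x_k$ be a new unit vector orthogonal to all previous vectors. Then $v_{kr}=v_r^*$, and $\Gamma_k$ is diagonal with entries in $[1,7]$. Hence $Q_k+P_k\le CY_k$.

*Conclusion.* Let $N_0$ be the number of atypical indices. The two bounds give

$$\bigl|\inf F+\Lambda(2N+\mu)\bigr|\le\Lambda N_0+C\Lambda^{1/2}N+C\sum_kY_k. \tag{A.11}$$

In (b), the right side has expectation at most $C\Lambda^{3/4}N$. With probability at least $0.99$, it is at most $100C\Lambda^{3/4}N$.

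An approximation of $\mathcal L^*$ within $q$ yields $\inf F$ within $17N$. Fix $\Lambda$ so large that $(100C\Lambda^{3/4}+17)/\Lambda<c_0$. We then obtain $\mu$ within $c_0N$, with probability at least $0.74$. The design has polynomial size, and the rounded responses can be simulated in polynomial time with negligible error in total variation. This proves (b).

For (a), take $y_k=(1,1)^{\rm T}$. Set every response in group $r$ equal to a rational number whose square is within a factor $1\pm1/M$ of $v_r^*$. Then $N_0=0$ and $Y_k\le C$, so (A.11) gives a deterministic reduction. □

## REFERENCES

[1] Amaldi, E. and Kann, V. (1995). The complexity and approximability of finding maximum feasible subsystems of linear relations. *Theoret. Comput. Sci.* **147** 181–210.

[2] Anderson, T. W. (1973). Asymptotically efficient estimation of covariance matrices with linear structure. *Ann. Statist.* **1** 135–141.

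[3] Arora, S., Lund, C., Motwani, R., Sudan, M. and Szegedy, M. (1998). Proof verification and the hardness of approximation problems. *J. ACM* **45** 501–555.

[4] Birgé, L. (2006). Model selection via testing: An alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 273–325.

[5] Chen, Y., Wang, Y. and Yu, G. (2026). Moment-based selection of multiresponse linear mixed-effects models. arXiv:2607.01971.

[6] Cohen, M. B., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. In *Proc. Innovations in Theoretical Computer Science* 181–190.

[7] Dunagan, J. and Vempala, S. (2004). Optimal outlier removal in high-dimensional spaces. *J. Comput. System Sci.* **68** 335–373.

[8] Gross, E., Drton, M. and Petrović, S. (2012). Maximum likelihood degree of variance component models. *Electron. J. Stat.* **6** 993–1016.

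[9] Jiang, J. (1996). REML estimation: Asymptotic behavior and related topics. *Ann. Statist.* **24** 255–286.

[10] Jiang, J., Luan, Y. and Wang, Y.-G. (2007). Iterative estimating equations: Linear convergence and asymptotic properties. *Ann. Statist.* **35** 2233–2260.

[11] Kamath, G., Li, J., Singhal, V. and Ullman, J. (2019). Privately learning high-dimensional distributions. In *Proc. 32nd Conference on Learning Theory*.

[12] Laird, N. M. and Ware, J. H. (1982). Random-effects models for longitudinal data. *Biometrics* **38** 963–974.

[13] Li, S., Cai, T. T. and Li, H. (2022). Inference for high-dimensional linear mixed-effects models: A quasi-likelihood approach. *J. Amer. Statist. Assoc.* **117** 1835–1846.

[14] Papadimitriou, C. H. and Yannakakis, M. (1991). Optimization, approximation, and complexity classes. *J. Comput. System Sci.* **43** 425–440.

[15] Perry, P. O. (2017). Fast moment-based estimation for hierarchical models. *J. R. Stat. Soc. Ser. B* **79** 267–291.

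[16] Rao, C. R. (1971). Estimation of variance and covariance components—MINQUE theory. *J. Multivariate Anal.* **1** 257–275.

[17] Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* **14** 1139–1151.

[18] Sun, Y., Zhang, W. and Tong, H. (2007). Estimation of the covariance matrix of random effects in longitudinal studies. *Ann. Statist.* **35** 2795–2814. arXiv:0803.4112.

[19] Tosh, C. and Dasgupta, S. (2018). Maximum likelihood estimation for mixtures of spherical Gaussians is NP-hard. *J. Mach. Learn. Res.* **18**, Paper 175.

[20] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

[21] Wang, N. (2003). Marginal nonparametric kernel regression accounting for within-subject correlation. *Biometrika* **90** 43–52.

[22] Welsh, A. H., Lin, X. and Carroll, R. J. (2002). Marginal longitudinal nonparametric regression: Locality and efficiency of spline and kernel methods. *J. Amer. Statist. Assoc.* **97** 482–493.

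[23] Zwiernik, P., Uhler, C. and Richards, D. (2017). Maximum likelihood estimation for linear Gaussian covariance models. *J. R. Stat. Soc. Ser. B* **79** 1269–1292.
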